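\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exact Kibble-Zurek Law for a Weakly Interacting Homogeneous Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
We derive the Kibble-Zurek law of a homogeneous Bose gas from its collisional dynamics, for quenches that take the gas out of equilibrium before it reaches the critical (Ginzburg) region. For the nonlinear kinetic equation of the highly occupied modes, we prove that the coherence length at the critical point grows with the quench time as $\tau_Q/\ln\tau_Q$, and that condensation begins after a delay proportional to $\ln\tau_Q$. We obtain both prefactors exactly, without assuming freeze-out. The freeze-out length therefore does not have the mean-field exponent $1/4$ conjectured for this regime. A further, non-rigorous scaling argument gives an exponent of 0.31--0.34 for the size of the first coherent domains, and singles out the delay as the discriminating test of the dynamical exponent $z=3/2$.
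\end{quote}

A system driven through a continuous phase transition at a finite rate cannot stay in equilibrium. As the critical temperature $T_c$ is approached, the equilibrium correlation length grows as $\xi\sim|T-T_c|^{-\nu}$, while the time needed to establish it scales as $\xi^z$~\cite{HH}. The Kibble-Zurek (KZ) theory~\cite{Kibble,Zurek} assumes that the correlations stop evolving once they can no longer keep up. For a ramp $T/T_c=1-(t-t_c)/\tau_Q$, it predicts a frozen correlation length $\hat\xi$ and a freeze-out time $\hat t$ that scale as
\be
\hat\xi\propto\tau_Q^{\,b},\qquad \hat t\propto\tau_Q^{\,bz},\qquad b=\frac{\nu}{1+\nu z}.
\label{eq:KZ}
\ee
The prefactors are left undetermined, and freeze-out itself is a hypothesis.

Navon {\it et al.}~\cite{Navon} tested this picture in a box-trapped Bose gas and measured $b=0.35(4)$. This agrees with the values $\nu\approx2/3$ and $z=3/2$ of model F, which have since found support in a Fermi superfluid~\cite{Lee} and in simulations~\cite{Chatt}. They also conjectured that the mean-field value $b=1/4$ appears at weaker interactions, when freeze-out precedes entry into the Ginzburg region. That is the value expected if each mode relaxes against a reservoir~\cite{AZ}. In a dilute gas, however, the long-wavelength modes relax by colliding with each other. Such collisions are known to produce an explosive cascade to zero momentum~\cite{Svistunov,KSS,ST,Lacaze,Semisalov,Zhu}, which has recently been observed~\cite{Fischer} and studied for sudden quenches near threshold~\cite{Bornens}. Rigorous results include the formation of a singularity~\cite{EV,Lu}, the linear dynamics at the critical point~\cite{Valle,EM24}, and the stability of each fixed noncritical equilibrium~\cite{EM26}. None of these works addresses a slow passage through $T_c$. In this work, we solve that problem in the limit of slow ramps, from the initial equilibrium state up to the onset of condensation.

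We consider atoms of mass $m$, density $n$ and scattering length $a\ll\lambda_c$, where $\lambda_c$ is the thermal wavelength at $T_c$. We measure kinetic energy $\e$ in units of $k_BT_c$, and time from $t_c$ in units of $1/\Gamma$, where
\be
\Gamma=16\left(\frac{a}{\lambda_c}\right)^2\frac{k_BT_c}{\hbar}.
\ee
The classical elastic collision rate is $\sqrt2\,\zeta(3/2)\,\Gamma$. For isotropic occupations $f(\e,t)\gg1$, the quantum Boltzmann equation takes the classical-wave form~\cite{Svistunov,ST}
\be
\partial_tf_1=\frac1{\sqrt{\e_1}}\iint w\,\big[f_3f_4(f_1+f_2)-f_1f_2(f_3+f_4)\big]\,\dd\e_3\,\dd\e_4+J\,S(\e_1).
\label{eq:kin}
\ee
Here $f_j=f(\e_j)$, $\e_2=\e_3+\e_4-\e_1\ge0$ and $w=\min_j\sqrt{\e_j}$, and the last term is the drive. The equilibria are $f=1/(\e+\alpha)$, where $-\alpha k_BT_c$ is the effective chemical potential. Their correlation length is $\xi=\lambda_c/\sqrt{4\pi\alpha}$. The kinetic description holds for $\xi\ll\xi_0\equiv\lambda_c^2/a$, which is the Ginzburg length up to a numerical factor.

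Near $T_c$, cooling at fixed $n$ acts by raising the excess over the critical density,
\be
n-n_c=\frac{2M}{\sqrt\pi\,\lambda_c^3},\qquad M=\int_0^\infty\left(f-\frac1\e\right)\sqrt\e\,\dd\e .
\ee
We model this by feeding in atoms at thermal energies, while the $1/\e$ tail fixes the temperature. With $\int S\sqrt\e\,\dd\e=1$, the ramp corresponds to the flux
\be
J=\frac{3\sqrt\pi\,\zeta(3/2)}{4\,\Gamma\tau_Q}.
\ee
We allow any $S$ that satisfies $S\ge c(1+\e)^{-5/3}$ and $|(\e\partial_\e)^jS|\le C(1+\e)^{-5/3}$ for $j=0,1,2$, with constants $c,C>0$. This tail is a technical convenience. The gas starts in the equilibrium $\alpha=1$ at $t_0=-\pi/J$, so that $M=Jt$. We call a solution regular if $f$ is positive and bounded, and $1/f-\e$ is continuous in time in the norm $\sup_\e|\cdot|/(1+\e)^{1/3}$.

Our main result involves a single number,
\be
v=27\zeta(3)-\pi^3+8\sum_{j\ {\rm odd}}\frac{(2j)!!}{(2j+1)!!}\left[\frac1{(j+\frac12)^2}-\frac1{(j+1)^2}\right]\approx2.58 .
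\label{eq:v}
\ee

\medskip\noindent{\bf Theorem.} {\it For small enough $J$ the following holds, with $K$ and all implied constants depending only on $S$.

(a) There are a time $t_1$ and a function $\alpha(t)\ge(KJ)^2$, with $\alpha(t_1)\le(2KJ)^2$, such that for $t_0\le t\le t_1$ and all $\e$,
\begin{align}
(\e+\alpha)\,f&=1+O\!\left(J/\sqrt{\e+\alpha}\right),\label{eq:shape}\\
\pi\sqrt\alpha&=-Jt+\frac Jv\ln\frac1\alpha+O(J).\label{eq:lag}
\end{align}
The error term in Eq.~(\ref{eq:shape}) is smaller than $1/2$.

(b) The solution is regular until a finite time $t_*$, and $\sup_\e f$ is unbounded as $t\to t_*$. Both $t_1$ and $t_*$ equal $(2/v)\ln(1/J)+O(1)$.}

\medskip
The proof is given in the Supplementary Material. The singularity at $t_*$ is the kinetic signature of condensation~\cite{ST,EV}.

The Fourier transform of Eq.~(\ref{eq:shape}) gives the first-order correlation function,
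\be
n\,g_1(r)=\frac{e^{-r/\xi}}{\lambda_c^2\,r}+O\!\left(\frac{J}{\lambda_c^3}\ln\Big(2+\frac\xi r\Big)\right),
\ee
so $\xi=\lambda_c/\sqrt{4\pi\alpha(t)}$ is the coherence length of the driven gas. Setting $t=0$ in Eq.~(\ref{eq:lag}) and restoring units, we obtain the KZ law for $\Gamma\tau_Q\gg1$:
\be
\xi(t_c)\simeq\frac{v}{3\zeta(3/2)}\,\frac{\lambda_c\,\Gamma\tau_Q}{\ln(\Gamma\tau_Q)},\qquad
\hat t\equiv t_*-t_c=\frac{2}{v\Gamma}\big[\ln(\Gamma\tau_Q)+O(1)\big].
\label{eq:main}
\ee
The prefactors, $0.33$ and $0.77$, do not depend on $S$. Between $t_c$ and $t_1$ the coherence length grows by only a logarithmic factor, to a value of order
\be
\hat\xi=\lambda_c\,\Gamma\tau_Q .
\ee
In this precise sense the correlations freeze. The condition $\hat\xi\ll\xi_0$ defines the range $1\ll\Gamma\tau_Q\ll\lambda_c/a$. This is the regime in which $b=1/4$ was conjectured~\cite{Navon}, and in it we find $b=1$.

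The exponent has a simple origin. At fixed density the ideal-gas correlation length has $\nu=1$. Moreover, Bose enhancement exactly compensates the shrinking phase space for collisions among slow atoms, so their relaxation rate stays of order $\Gamma$ as $\xi$ grows. Outside the Ginzburg region there is thus no critical slowing down, and Eq.~(\ref{eq:KZ}) applies with $\nu=1$ and $z=0$. The logarithm is a transit time. Each excess atom performs a random walk in $\ln\e$ with drift velocity $-v\Gamma$, and must descend from $\e\sim1$ to $\e\sim\alpha$. According to Eq.~(\ref{eq:lag}), $\xi$ follows its equilibrium value with exactly this lag.

We now turn to the size $\ell$ of the first coherent domains. These form after Eq.~(\ref{eq:kin}) has ceased to apply, so this step is a scaling argument and not a proof. Numerically, the singularity is self-similar and leaves behind a momentum distribution $n_k\propto k^{-\gamma}$, with $\gamma$ between $2.44$ and $2.52$~\cite{ST,Lacaze,Semisalov,Zhu,Fischer}. The theorem shows that the singular stage starts from the scale $\hat\xi$, where the spectrum is still thermal. This fixes the amplitude, $n_k\sim(\hat\xi/\lambda_c)^2(k\hat\xi)^{-\gamma}$. Local coherence appears when the interaction energy of the atoms below $k$ reaches their kinetic energy, that is, when $a\,k\,n_k\sim1$~\cite{KSS}. Solving for $\ell=1/k$ gives
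\be
\ell\sim\xi_0\left(\frac{\hat\xi}{\xi_0}\right)^{b'}\sim\lambda_c\left(\frac a{\lambda_c}\right)^{3b'-1}\left(\frac{k_BT_c\,\tau_Q}{\hbar}\right)^{b'},\qquad b'=\frac{\gamma-2}{\gamma-1}.
\label{eq:ell}
\ee
The numerical values of $\gamma$ give $b'$ between $0.31$ and $0.34$. The measured $\gamma=2.4(1)$~\cite{Fischer} is compatible with this range, although it cannot by itself exclude $\gamma=7/3$, which would give $b'=1/4$.

This bears on the interpretation of KZ experiments. In the opposite regime, $\Gamma\tau_Q\gg\lambda_c/a$, the only length is $\xi_0$~\cite{Baym} and the only time is $1/\Gamma$. The usual KZ argument then gives Eq.~(\ref{eq:ell}) again, with the model-F value $b'\approx1/3$. We therefore expect $\ell\sim(\hbar\lambda_c\tau_Q/m)^{1/3}$ to hold approximately in both regimes, almost independently of $a$. A domain-size exponent near $1/3$ would then not in itself establish $z=3/2$. The delay does distinguish the regimes: it scales as $a^{-2}\ln(\Gamma\tau_Q)$ in Eq.~(\ref{eq:main}), and as $a^{-1/2}\tau_Q^{1/2}$ in model F. In Ref.~\cite{Navon}, $\Gamma\approx8\,{\rm s}^{-1}$ and the quenches lasted about a second, so that experiment was not deep in either limit.

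Our theorem concerns Eq.~(\ref{eq:kin}), and it does not determine $z$ inside the Ginzburg region. The logarithm comes from energies $\alpha\ll\e\ll1$, so we expect quantum statistics at $\e\sim1$ to change only the $O(1)$ term in $\hat t$, but we have not proved this. In the future, a box-trapped gas with a Feshbach resonance could test Eq.~(\ref{eq:main}) directly. Plotted against $\ln\tau_Q$, the delay should have slope $0.77/\Gamma$, with no adjustable parameter.

\newpage
\noindent Supplementary Material for\\
{\bf\large Exact Kibble-Zurek Law for a Weakly Interacting Homogeneous Bose Gas}

\bigskip
\noindent{\bf Relaxation near equilibrium}

\smallskip
Throughout, $c$ and $C$ are positive constants, independent of $J$ and $\alpha$, that may change from line to line. Let $u=1/f$, $f^{(\alpha)}=1/(\e+\alpha)$ and $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. Define
\be
(L[f]\phi)_1=\frac1{\sqrt{\e_1}\,f_1}\iint w\,f_2f_3f_4\,\Delta\phi\;\dd\e_3\,\dd\e_4,\qquad L_\alpha=L[f^{(\alpha)}].
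\ee
The bracket in Eq.~(\ref{eq:kin}) equals $f_1f_2f_3f_4\,\Delta u$, and $\Delta$ annihilates $1$ and $\e$. Hence, if $u=\e+\alpha-\chi$ with $\alpha$ constant,
\be
\partial_t\chi=-L[f]\chi+Ju^2S .
\label{eq:chi}
\ee
The rescaling $\e\to\e/\alpha$, $f\to\alpha f$ preserves the collision term without rescaling time, and maps $L_\alpha$ to $L_1$.

The operator $L_0$ and its Mellin symbol were studied in Refs.~\cite{Valle,EM24}, and a spectral gap for $\alpha>0$ is proved in Ref.~\cite{EM26}. We need pointwise bounds, which we derive in four steps.

\smallskip
(i) {\it $-L_\alpha$ generates a Markov jump process.} Writing $\Delta\phi=(\phi_1-\phi_3)+(\phi_1-\phi_4)-(\phi_1-\phi_2)$ gives
\be
(L_\alpha\phi)(\e)=\int_0^\infty k_\alpha(\e,x)\,[\phi(\e)-\phi(x)]\,\dd x,\qquad
k_\alpha=\frac{\e+\alpha}{\sqrt\e\,(x+\alpha)}\,(2I_3-I_2).
\ee
Here $\e_1=\e$, and
\[
I_2=\int wf^{(\alpha)}_3f^{(\alpha)}_4\,\dd\e_3\ \ \text{at }\e_2=x,\qquad
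I_3=\int wf^{(\alpha)}_2f^{(\alpha)}_4\,\dd\e_4\ \ \text{at }\e_3=x.
\]
Let $x_-$ and $x_+$ be the smaller and the larger of $\e$ and $x$. The factor $w$ is the integral of $\dd\sigma/(2\sqrt\sigma)$ over those $\sigma<x_-$ that lie below both remaining energies. At fixed $\sigma$ the energy integrals are elementary. With $p=\sigma+\alpha$, $q=x_++x_--\sigma+\alpha$ and $r=x_+-x_-+\sigma+\alpha$, they give
\be
2I_3-I_2=\int_0^{x_-}\frac{\dd\sigma}{\sqrt\sigma}\left[\frac{\ln(r/p)}{r-p}-\frac{\ln(q/p)}{q+p}\right]
\ge\int_0^{x_-}\frac{\dd\sigma}{\sqrt\sigma}\,\frac{2p\ln(q/p)}{q^2-p^2}>0 .
\label{eq:pos}
\ee
We used that $r\le q$ and that $\ln(r/p)/(r-p)$ decreases with $r$. Note also that $\sqrt\e\,(\e+\alpha)^{-2}k_\alpha(\e,x)$ is symmetric in $\e$ and $x$.

\smallskip
(ii) {\it The drift velocity.} For $\alpha=0$, $\e=1$ and $x<1$,
\be
I_2=\frac{2\sqrt x\ln(1/x)}{1+x}+\frac{4\,{\rm arsinh}\sqrt x}{\sqrt{1+x}},\qquad
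I_3=\frac{\sqrt x\ln(1/x)}{1-x}+\frac{2\arcsin\sqrt x}{\sqrt{1-x}} .
\label{eq:I}
\ee
The case $x>1$ follows because $I_2$ and $I_3$ are symmetric in $(\e,x)$ and homogeneous of degree $-1/2$. We use $\arcsin\sqrt x/\sqrt{1-x}=\sum_{j\ge0}c_jx^{j+1/2}$, with $c_j=(2j)!!/(2j+1)!!$, and its alternating counterpart for arsinh. This gives
\be
k_0(1,x)=\sum_{j\ {\rm odd}}x^{j-1/2}\,[\,4\ln(1/x)+8c_j\,],\qquad x<1 .
\ee
Powers are eigenfunctions, $L_0\e^s=\Lambda(s)\e^s$, with
\be
\Lambda(s)=\int_0^\infty k_0(1,x)(1-x^s)\,\dd x=\int_0^1k_0(1,x)(1-x^s)(1-x^{1/2-s})\,\dd x .
\label{eq:symbol}
\ee
Thus $\Lambda>0$ for $0<s<1/2$, and it vanishes at both ends. The slope there is
\[
v=\Lambda'(0)=-\Lambda'(1/2)=\int_0^1k_0(1,x)\ln(1/x)\,(1-\sqrt x)\,\dd x .
\]
Termwise integration gives Eq.~(\ref{eq:v}). The logarithmic terms of $k_0$ contribute $27\zeta(3)-\pi^3\approx1.449$, and the $c_j$ terms contribute $\approx1.134$.

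\smallskip
(iii) {\it Weighted bounds.} Let $E_j=\e_j+\alpha$. For $\alpha\ge0$, $-1/2<s<1$ and $j=1,\dots,4$,
\be
\frac{E_1}{\sqrt{\e_1}}\iint\frac{w\,E_j^{\,s}}{E_2E_3E_4}\,\dd\e_3\,\dd\e_4\le C_sE_1^{\,s}.
\label{eq:basic}
\ee
For $\alpha=0$ this follows from Eq.~(\ref{eq:I}). Indeed, $I_2/x$ and $I_3/x$ are $O(x^{-1/2}|\ln x|)$ at $0$, are $O(x^{-2}\ln x)$ at infinity, and are integrable at $x=1$. For $\alpha>0$ we rescale to $\alpha=1$. If $\e_1\ge1$, the $\alpha=0$ integrals dominate, since $E_j^s\le\e_j^s$ for $s\le0$ and $E_j^s\le\e_j^s+\e_1^s$ for $s\ge0$. If $\e_1\le1$, we use $w\le\sqrt{\e_1}$ and $E_2\ge(1+\e_3+\e_4)/2$, and the remaining integral converges for $s<1$.

Taking $s=0$ shows that the total jump rate is bounded by a constant $\bar k$. Taking $s=1/3$ shows that the right side of Eq.~(\ref{eq:chi}) is locally Lipschitz on regular states, so there is a unique maximal regular solution. The same case shows that the collision term, integrated against $\sqrt{\e_1}$, converges absolutely. It then vanishes by symmetry, and $M=Jt$.

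For $0\le s\le1/2$, Young's inequality gives
\[
(E_1/E_i)^{1/6}(E_j/E_1)^s\le(E_1/E_i)^{5/12}+(E_j/E_1)^{5s/3}.
\]
Equation~(\ref{eq:basic}) therefore also holds with $E_i^{-1/6}E_j^s$ on the left and $E_1^{s-1/6}$ on the right. This has two consequences. First, if $|f/f^{(\alpha)}-1|\le\delta\,[\alpha/(\e+\alpha)]^{1/6}$ with $\delta\le1/2$, and $|\phi|\le(\e+\alpha)^s$, then
\be
|(L[f]-L_\alpha)\phi|\le C\delta\,\alpha^{1/6}(\e+\alpha)^{s-1/6}.
\label{eq:nonlin}
\ee
Second, if $|\phi|\le\e^s$, then
\be
|(L_\alpha-L_0)\phi|\le C\alpha^{1/6}(\e+\alpha)^{s-1/6}.
\label{eq:diff}
\ee
Indeed, for $\e\ge\alpha$ the two integrands differ by a relative amount at most $C\sum_i(\alpha/\e_i)^{1/6}$. For $\e\le\alpha$ each operator separately gives $O(\alpha^s)$.

\smallskip
(iv) {\it No critical slowing down.} Let $W=(\e+\alpha)^{1/3}$. Since $0\le W-\e^{1/3}\le\alpha^{1/3}$, Eq.~(\ref{eq:diff}) gives $L_\alpha W=\Lambda(1/3)\,\e^{1/3}+O(\alpha^{1/6}(\e+\alpha)^{1/6})$. Hence there are constants $c_*,C_*>0$ such that
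\be
L_\alpha W\ge c_*W-C_*\alpha^{1/3}.
\label{eq:lyap}
\ee

We use Harris' theorem in the form of Ref.~\cite{HM}. Suppose that a Markov kernel $\mathcal P$ satisfies $\mathcal PW\le\theta W+C$, with $\theta<1$ and $W\ge1$. Suppose also that, on each sublevel set of $W$, it dominates a fixed nonzero measure. Then $\mathcal P$ has an invariant probability measure $\Pi$, and $\mathcal P^j-\Pi$ decays geometrically in the operator norm induced by $\sup|\phi|/W$.

Take $\mathcal P=e^{-L_1}$. The first condition follows from Eq.~(\ref{eq:lyap}). For the second, $\mathcal P(\e,\dd x)\ge e^{-\bar k}k_1(\e,x)\,\dd x$, and Eq.~(\ref{eq:pos}) bounds $k_1$ away from zero for $\e\le R$ and $R+1\le x\le R+2$. After rescaling, we have for all $\alpha>0$
\be
\sup\frac{|e^{-tL_\alpha}\phi-\Pi_\alpha\phi|}{W}\le Ce^{-ct}\sup\frac{|\phi|}W,\qquad
|\Pi_\alpha\phi|\le C\alpha^{1/3}\sup\frac{|\phi|}W .
\label{eq:gap}
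\ee

\bigskip
\noindent{\bf The quasi-equilibrium stage}

\smallskip
Here we prove part (a). We find the correction that carries the flux $J$, show that the solution stays close to it, and count the atoms that it holds.

\smallskip
(i) {\it The flux-carrying correction.} Such corrections to thermal spectra are known in wave turbulence as drift solutions~\cite{Kats}. Let
\be
\chi_0=\int_0^\infty e^{-tL_0}(\e^2S)\,\dd t,\qquad\text{so that}\qquad L_0\chi_0=\e^2S .
\ee
The semigroup preserves positivity and $\e^2S\le C\e^{1/3}$, so $\e^2S/\bar k\le\chi_0\le C\e^{1/3}$. In Mellin form,
\be
\chi_0=\frac1{2\pi i}\int_{{\rm Re}\,s=5/12}\frac{\hat S(s)}{\Lambda(s)}\,\e^s\,\dd s,\qquad \hat S(s)=\int_0^\infty\e^{1-s}S\,\dd\e .
\ee
The function $\hat S$ is analytic for $1/3<{\rm Re}\,s<2$, decays as $|{\rm Im}\,s|^{-2}$, and has $\hat S(1/2)=1$. By the first form of Eq.~(\ref{eq:symbol}), ${\rm Re}\,\Lambda(s)>\Lambda({\rm Re}\,s)$ off the real axis. Also, $\Lambda$ tends to a positive constant as $|{\rm Im}\,s|\to\infty$. So for some $\eta>0$ the only zero of $\Lambda$ in $5/12\le{\rm Re}\,s\le1/2+\eta$ is $s=1/2$. Moving the contour past it gives
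\be
\chi_0=\frac{\sqrt\e}v+O(\e^{1/2+\eta})\quad\text{for }\e\le1 .
\label{eq:chi0}
\ee
Together these bounds place $\chi_0$ between two positive multiples of $\min(\e^{1/2},\e^{1/3})$.

\smallskip
(ii) {\it Tracking.} Write $\chi=J\chi_0+\rho$, and define
\be
\|\rho\|_\alpha=\sup_\e\frac{|\rho|}{J\alpha^{1/6}(\e+\alpha)^{1/3}} .
\ee
By Eq.~(\ref{eq:chi}), $\partial_t\rho=-L_\alpha\rho+\mathcal R$, where
\be
\mathcal R=-J(L_\alpha-L_0)\chi_0-(L[f]-L_\alpha)\chi+J(u^2-\e^2)S .
\ee
Suppose that $(KJ)^2\le\alpha\le4$ and $\|\rho\|_\alpha\le B$, where $K$ is large compared with $(1+B)^2$. Then $|\chi|\le C(1+B)J\sqrt{\e+\alpha}$, which is Eq.~(\ref{eq:shape}). We bound the three terms of $\mathcal R$ in the norm $\|\cdot\|_\alpha$.
\begin{itemize}
\item The first is at most $C$, by Eq.~(\ref{eq:diff}) with $s=1/2$.
\item The second is at most $C(1+B)^2/K$, by Eq.~(\ref{eq:nonlin}) with $s=1/2$ and $\delta=C(1+B)/K$.
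\item The third is at most $C$, since $|u^2-\e^2|\le C\sqrt\alpha\,(\e+\alpha)^{3/2}$ and $S\le C(1+\e)^{-5/3}$.
\end{itemize}
Hence $\|\mathcal R\|_\alpha\le C_1$, with $C_1$ independent of $B$ and $K$.

Choose $\tau$ so that $Ce^{-c\tau}\le1/4$ in Eq.~(\ref{eq:gap}), and let $C_2$ bound the norm of $e^{-tL_\alpha}$ for all $t\ge0$. Fix $A\ge4C_1C_2\tau$ with $A\ge\|J\chi_0\|_1$. Then set $B=(C_2+1)A$, and finally take $K$ large.

Suppose that $\|\rho(t)\|_\alpha\le A$. By Duhamel's formula, $\|\rho\|_\alpha\le C_2A+A/4<B$ on $[t,t+\tau]$, so the solution exists there and the bound on $\mathcal R$ is self-consistent. With the constant $\kappa=\Pi_\alpha\rho(t)$, Eq.~(\ref{eq:gap}) gives
\be
\|\rho(t+\tau)-\kappa\|_\alpha\le A/2,\qquad |\kappa|\le CAJ\sqrt\alpha\le CA\,\alpha/K .
\ee
At time $t+\tau$ we replace $\alpha$ by $\alpha-\kappa$ and $\rho$ by $\rho-\kappa$, which leaves $u$ unchanged. For large $K$ this changes $\alpha$ and the norm by factors smaller than 2. The new $\rho$ again has norm at most $A$. Initially $\alpha=1$ and $\rho=-J\chi_0$, so the step can be repeated as long as $(KJ)^2\le\alpha\le4$.

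\smallskip
(iii) {\it Counting atoms.} Equilibrium contributes $-\pi\sqrt\alpha$ to $M$, and
\[
f-f^{(\alpha)}=\frac{J\chi_0+\rho}{(\e+\alpha)^2}+O\!\left(\frac{\chi^2}{(\e+\alpha)^3}\right).
\]
We integrate against $\sqrt\e$. By Eq.~(\ref{eq:chi0}), the $\chi_0$ term gives $(J/v)\ln(1/\alpha)+O(J)$. The $\rho$ term gives $O(J)$, and the last term gives $O(J^2/\sqrt\alpha)=O(J)$. Since $M=Jt$, this is Eq.~(\ref{eq:lag}).

For small $J$ and $t\ge t_0$, Eq.~(\ref{eq:lag}) forces $\alpha\le2$, so the upper restriction on $\alpha$ is never violated. It also shows that $\alpha\ge(KJ)^2$ cannot hold forever. Let $t_1$ be the first step at which $\alpha<(2KJ)^2$. Then $\alpha(t_1)>(KJ)^2$, and Eq.~(\ref{eq:lag}) gives $t_1=(2/v)\ln(1/J)+O(1)$. This proves (a).

\bigskip
\noindent{\bf The onset of condensation}

\smallskip
Here we prove part (b). The use of convex test functions, and of an iteration over scales, follows Refs.~\cite{EV,Lu}. A comparison principle lets us apply these ideas to the excess over a thermal background, with constants independent of $J$.

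At time $t_1$ we have $\|\rho\|_\alpha\le A$. With the lower bound on $\chi_0$, this gives $\chi\ge cJ\min(\e^{1/2},\e^{1/3})$ for $\e\ge C\alpha$, when $J$ is small. For $\e\le C\alpha$ it gives $\chi\ge-CJ\sqrt\alpha\ge-\alpha$, when $K$ is large. Hence
\[
f-f^{(2\alpha)}=(\alpha+\chi)\,f\,f^{(2\alpha)}\ge0 .
\]
From now on $K$ is fixed, and constants may depend on it. We rescale $\e\to\e/2\alpha$, $f\to2\alpha f$, and write $f=F+h$ with $F=1/(1+\e)$. Then at $t_1$
\be
h\ge0\ \text{ for all }\e,\qquad h\ge c\,\e^{-3/2}\ \text{ for }C\le\e\le cJ^{-2}.
\label{eq:start}
\ee
For a regular solution, $\|h\|\equiv\sup(1+\e)^{5/3}|h|$ is finite.

\smallskip
(i) {\it The excess stays non-negative.} Expanding Eq.~(\ref{eq:kin}) in $h$ gives
\be
\partial_th=-F^2L_1(h/F^2)+Vh+P+(\text{non-negative source}),
\label{eq:h}
\ee
where
\begin{align}
V_1&=\frac1{\sqrt{\e_1}}\iint w\,\big[h_3h_4-2h_2h_3-2h_2F_3+2h_3(F_4-F_2)\big]\,\dd\e_3\,\dd\e_4,\\
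P_1&=\frac1{\sqrt{\e_1}}\iint w\,\big[h_2h_3h_4+h_3h_4(F_1+F_2)+2h_2h_3(F_4-F_1)\big]\,\dd\e_3\,\dd\e_4 .
\end{align}
In the last two terms of $V$, the integral over $F$ is at most $\ln(1+\e_1+x)$, where $x$ is the argument of $h$. Since $w/\sqrt{\e_1}\le\min(1,\sqrt{x/\e_1})$, we obtain $|V|\le C(N+N^2)$, with $N=\int(1+\sqrt\e)\,|h|\,\dd\e$.

We claim that $P\ge0$ when $h\ge0$. In the quadratic terms of $P$, let $x\le y$ be the two arguments of $h$, and put $d=y-x$ and $\e=\e_1$. The coefficient of $h(x)h(y)$ is $2/\sqrt\e$ times
\be
w_0\,[F(\e)+F(x+y-\e)]+w_+[F(\e+d)-F(\e)]+w_-[F(\e-d)-F(\e)].
\ee
Here $w_0^2=\min(\e,x,x+y-\e)$, $w_+^2=\min(\e,x)$ and $w_-^2=\min(x,\e-d)$, and a term is absent if its minimum is negative. Only the middle term can be negative. If $y\le\e$, then $w_+=w_-$, and the last two terms have a non-negative sum because $F$ is convex. If $y>\e$, then $w_0=w_+$, and the first term outweighs the second. This proves the claim.

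Since $k_1>0$, the right side of Eq.~(\ref{eq:h}) becomes non-negative for $h\ge0$ after adding $C'h$, where $C'$ depends only on a bound for $\|h\|$. The Picard iteration for $e^{C't}h$ therefore preserves positivity, and $h\ge0$ for as long as the solution is regular.

\smallskip
(ii) {\it A convexity inequality.} Let $\phi\ge0$ be bounded, convex and compactly supported. For a bounded density $g\ge0$ with finite atom number, the symmetries of the collision term give the following for its integral against $\sqrt\e\,\phi$:
\be
-\iiint w\,g_1g_2g_3\,\Delta\phi\;\dd\e_1\,\dd\e_2\,\dd\e_3=2\iiint_{x\le y\le z}g(x)g(y)g(z)\,G\;\dd x\,\dd y\,\dd z .
\ee
Summing over the three choices of $\e_3$ among $x,y,z$ yields
\begin{align}
G={}&\sqrt x\,[\phi(z+y-x)+\phi(z-y+x)-2\phi(z)]\nonumber\\
&+\sqrt{(x+y-z)_+}\,[\phi(z)+\phi(x+y-z)-\phi(x)-\phi(y)].
\end{align}
Both lines are non-negative by convexity. Call the first one $G_0$.

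We apply this identity to $g=F+h$, with $F$ cut off at a large energy, and keep the terms of degree two and three in $h$. These are the terms $Vh+P$. When the cutoff is removed, the only delicate integral is that of $F_4-F_2$ in $V$. A shift of the integration variable shows that it leaves no boundary term. For the linear part of Eq.~(\ref{eq:h}) we use the symmetry of the kernel. Allowing $\phi$ to depend on time, we obtain
\be
\frac{\dd}{\dd t}\int\phi h\sqrt\e\,\dd\e\ge\int(\partial_t\phi-L_1\phi)\,h\sqrt\e\,\dd\e+2\iiint_{x\le y\le z}f(x)h(y)h(z)\,G_0\;\dd x\,\dd y\,\dd z .
\label{eq:convex}
\ee
Define $Y(R,t)=\int(1-\e/R)_+\,h\sqrt\e\,\dd\e$. Since $L_1\phi\le\bar k\phi$, the quantity $Y$ can lose at most a factor of 2 in a time $\ln2/\bar k$.

\smallskip
(iii) {\it Atoms accumulate at low energy.} Take $W=(1+\e)^{1/3}$, the constants of Eq.~(\ref{eq:lyap}), and a time $t_2>t_1$. Set
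\be
\psi=1-\frac{C_*}{c_*}\,[\beta_*-\beta(t)]-\beta(t)\,W,\qquad \beta(t)=\beta_*e^{c_*(t-t_2)},\qquad \beta_*=\frac{c_*}{4C_*}.
\ee
Equation~(\ref{eq:lyap}) gives $\partial_t\psi-L_1\psi\ge0$. Because $k_1>0$, the same holds for the convex function $\phi=\max(\psi,0)$. So $\int\phi h\sqrt\e\,\dd\e$ does not decrease on $[t_1,t_2]$.

At $t_1$, we have $\phi\ge1/2$ wherever $W\le e^{c_*(t_2-t_1)}/4\beta_*$. By Eq.~(\ref{eq:start}), the integral is then at least $c(t_2-t_1)-C$, provided $J$ is small enough. At $t_2$, we have $\phi\le1$, with support in $\e\le\beta_*^{-3}$. Put $R_0=2\beta_*^{-3}$. For any prescribed $Y_0$ we can therefore achieve
\be
Y(R_0,t_2)\ge Y_0 ,
\ee
with $t_2-t_1$ independent of $J$, unless the solution has already ceased to be regular.

\smallskip
(iv) {\it The cascade.} Let $D=2^{22}$. We claim that there is a constant $C_3$ with the following property. Suppose that $Y(R,t')\ge Z$ with $R\le R_0$, and that $\tau'=C_3R^{1/4}Z^{-3/2}$ satisfies $2\tau'\le\ln2/\bar k$. Then $Y(R/D,t)\ge Z/8$ at some time in $[t',t'+2\tau']$.

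Assume the contrary, and put $r=R/8D$. Throughout this time interval the excess number $\int h\sqrt\e\,\dd\e$ is less than $Z/4$ in $[0,4r]$, and at least $Z/2$ in $[0,R]$. At each time, some interval $I\subset[4r,R]$ of length $r/4$ therefore holds at least $cZ$.

Use Eq.~(\ref{eq:convex}) with $\phi=(1-\e/r')_+$, where $r'=r$ or $2r$. Keep only the region $x\le r'/2$ and $y,z\in I$, in which $G_0\ge\sqrt x/4$. This gives
\be
\partial_tY(r',t)\ge-\bar k\,Y(r',t)+c\,\frac{Z^2}R\int_0^{r'/2}f\sqrt x\,\dd x .
\ee
For $r'=r$, the last integral is at least $cR^{3/2}$, because $f\ge F\ge1/(1+R_0)$. Hence $Y(r,t)\ge c\,(Z^2\tau'/R)\,R^{3/2}$ during the second half of the time interval. For $r'=2r$, the last integral is at least $Y(r,t)$. Therefore
\be
Y(2r,t'+2\tau')\ge c\,(Z^2\tau'/R)^2R^{3/2}=c\,C_3^2\,Z .
\ee
For large $C_3$ this contradicts $Y(2r,t)\le Y(8r,t)<Z/8$, which proves the claim.

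We now iterate from $t_2$, with $R_j=R_0D^{-j}$ and $Z_j=Y_08^{-j}$. Since $8^{3/2}D^{-1/4}=1/2$, each step takes half the time allowed for the previous one. For large $Y_0$ all the steps are admissible, and their total duration is less than 1. Step $j$ gives $\sup f\ge cZ_jR_j^{-3/2}$, which tends to infinity. The solution thus cannot remain regular until $t_2+1$, and $t_1<t_*\le t_1+C$.

\smallskip
(v) {\it The occupation diverges.} Suppose that $f$ stayed bounded up to $t_*$. Then $N$ and $V$ would be bounded, because the atom number grows only linearly. For $\e_1\le1$, $P$ would be bounded too.

For $\e_1\ge1$, consider the pair $h_3h_4$ or $h_2h_3$ in each term of $P$. Where the larger of its two energies exceeds $\e_1/2$, we bound that factor using $\|h\|$, and bound $w$ by the square root of the smaller energy. The remaining integral costs at most $C\ln(2+\e_1)$, which the prefactor $\e_1^{-1/2}$ absorbs. Both energies can be below $\e_1/2$ only in the last term. There $w|F_4-F_1|\le C\sqrt{\e_2\e_3}\,\e_1^{-3/2}$, which contributes at most $CN^2\e_1^{-2}$.

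Hence $\|P\|\le C(1+\|h\|)$. The linear term in Eq.~(\ref{eq:h}) is bounded by Eq.~(\ref{eq:basic}). Gronwall's inequality would then bound $\|h\|$, and the solution could be continued past $t_*$. This contradiction completes the proof of (b).

\end{document}
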